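\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Phat}{\hat P}
\newcommand{\qhat}{\hat q}
\newcommand{\eps}{\epsilon}
\newcommand{\Err}{\E\,|\Phat_y-P_y|}

\title{A Simple Analysis of A/B Testing of Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidders in an A/B test of two auctions respond to the mixture of the
two, so the revenue of each auction has to be inferred from bids placed
in a different one. Chawla, Hartline, and Nekipelov bounded the error of
a weighted order statistic that does this for position auctions. This
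paper gives a short, elementary proof of their bound, with the same
estimator and the same leading constant. The proof treats one quantile
at a time, using a convexity inequality and the moment generating
function of a binomial variable. It yields a sharper leading term and an
explicit remainder at every sample size. The printed statement is false
in some degenerate cases, which we identify.
\end{abstract}

\section{Introduction}\label{s:intro}

An auction house that tries a new mechanism B on part of its traffic,
and keeps mechanism A on the rest, sees bids that are in equilibrium for
neither. \citet{CHN16}, henceforth CHN, study how accurately the revenue
of B can be recovered from these bids. In general terms, we see $N$ bids
from an $n$-agent all-pay position auction with allocation rule $x$, and
we want the per-agent revenue $P_y$ of a position auction with
allocation rule $y$. Write
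\[
L=\sup_q x'(q),\quad M=\sup_q y'(q),\quad
R=\sup_q\frac{y'(q)}{x'(q)},\quad
\Phi=\max\Big\{e,\ R,\ \sup_{q:\,y'(q)\ge1}\frac{x'(q)}{y'(q)}\Big\}.
\]
The main theorem of CHN (in their Section 3.3) says that their estimator
$\Phat_y$ satisfies
\begin{equation}\label{eq:main}
\Err\le \frac{40}{\sqrt N}\sqrt{n\log n}\;M\log\Phi+\frac{C}{N}\,LR
\end{equation}
with $C=O(1)$. A companion theorem (in their Section 3.2) says that when
$y$ is a multi-unit auction,
\begin{equation}\label{eq:multi}
\Err\le\frac{40}{\sqrt N}\,M\log\Phi .
\end{equation}

\paragraph{Summary of Results.}
\begin{enumerate}
\item With $\ell=2+\log(LR/M)$, we prove for every $N\ge1$ that
\[
\Err\le \frac{M\,(14\ell+6\sqrt{n\ell})}{\sqrt N}
 +10LR\Big(\frac{1800}{N}+e^{-N/(450n)}\Big).
\]
This gives \eqref{eq:main}, and it improves the factor
$\sqrt{n\log n}\,\log\Phi$ to $O(\sqrt{n\log(n\Phi)}+\log\Phi)$.
(Section~\ref{s:general}.)
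\item We prove \eqref{eq:multi} with $8$ in place of $40$ and an
explicit $1/N$ remainder. The proof of \eqref{eq:main} does not use
this result. (Section~\ref{s:multi}.)
\item We carry both bounds over to first-price auctions.
(Appendix~\ref{s:fp}.)
\end{enumerate}

\paragraph{Comparison to the Printed Statements.}
CHN argue in the limit $N\to\infty$ and leave some conditions implicit.
We make them explicit. Appendix~\ref{s:examples} shows that the
statements become false if any one of them is dropped.
\begin{itemize}
\item The logarithm is taken to be at least $1$. This is the role of
$e$ in $\Phi$, which is absent from the printed formulas.
\item The set $\{q:y'(q)\ge1\}$ in the definition of $\Phi$ is
nonempty, that is, $M\ge1$. Our bound in terms of $\ell$ does not need
this.
\item No absolute constant $C$ works for all $n$ and $N$. We obtain
$C=O(n)$ for all $N$, and an absolute constant for $N\ge900\,n\log n$.
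The latter range contains every case in which \eqref{eq:main} is
informative: for smaller $N$ its first term exceeds $M$, whereas
$0\le P_y\le M$ always.
\item Inequality \eqref{eq:multi} has no remainder term and can hold
only for $N$ large in terms of $x$ and $y$. We obtain it for
$N\ge n^3R^2/300$.
\end{itemize}

\paragraph{Comparison to the Earlier Proof.}
CHN write the error as the integral of $Z'$, for a known weight function
$Z$, against the error in the empirical bid function. They control the
latter by limit theory for quantile processes. The obstacle is that $Z$
can oscillate. To get past it they separate bias from deviation, cut the
quantile axis at random crossing points, argue that the pieces are
conditionally independent, bound each piece by their multi-unit
analysis, count the sign changes of $Z'$, and apply a
Chernoff--Hoeffding bound.

We need none of these steps. Summation by parts moves the randomness
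into the argument of $Z$, where at each quantile it is a single binomial
variable. It then suffices to bound how fast $Z$ can change, and
convexity does that. The number of oscillations plays no role.

\paragraph{Related Work.}
The estimator is due to \citet{CHN14}, as is the observation that its
weight function is unimodal for multi-unit auctions.
Section~\ref{s:multi} keeps that idea and CHN's change of variable,
while removing their tuning exponent and limit argument.
\citet{CHNS} combine and extend the two papers. They also truncate the
contribution of extreme bids, and they note that the estimator can be
computed from differences of consecutive bids. We analyze the original,
untruncated estimator. \citet{AF} develop asymptotic inference from bid
spacings for single-item first-price auctions.

Writing a weighted order statistic as an integral of a function of the
empirical distribution function is classical; see \citet{SW}. The slopes
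$x'$ and $y'$ are polynomials with positive coefficients in the sense of
\citet{Lorentz}, who proved derivative inequalities for this class; see
also \citet{Erdelyi}. Our Lemma~\ref{l:key} is a two-point inequality of
a related kind. It is modeled on estimates such as that of
\citet{Hamilton}, which bound the gradient of $\log f$ in terms of
$\log(\sup f/f)$. No result from these works is used in the proofs.

\section{Preliminaries}\label{s:prelim}

There are $n\ge2$ agents with i.i.d.\ values from a continuous
distribution on $[0,1]$. The value at quantile $q$ is $v(q)$, which is
increasing in $q$. Logarithms are natural, and integrals without limits
are over $[0,1]$.

\paragraph{Position auctions.}
A position auction with weights $1\ge w_1\ge\dots\ge w_n\ge0$ serves the
$k$th highest bidder with probability $w_k$. With all-pay or first-price
payments it has a unique Bayes--Nash equilibrium, which is symmetric and
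ranks the agents by value \citep{CH13}. An agent at quantile $q$ is then
served with probability $x(q)$, where
\begin{equation}\label{eq:slope}
x'=\sum_{k=1}^{n-1}(w_k-w_{k+1})\,x_k',\qquad
x_k'(q)=(n-1)\binom{n-2}{k-1}q^{n-1-k}(1-q)^{k-1}.
\end{equation}
Here $x_k$ is the rule of the $k$-unit auction, and $x_k'$ is the
$\mathrm{Beta}(n-k,k)$ density. Note that $x_k'$ is $n-1$ times a
binomial probability, and $x_k''$ is $(n-1)(n-2)$ times a difference of
two such probabilities. Hence $L\le n-1$ and $|x''|\le n^2$.

We assume that $x$ and $y$ are nonconstant and that $R<\infty$, since
otherwise there is nothing to prove. Then $x'$ and $y'$ are positive on
$(0,1)$, and the bounded rational function $y'/x'$ extends smoothly to
$[0,1]$. Also $M\le LR$, so $\ell\ge2$.

\paragraph{Bids and revenue.}
By the payment identity of \citet{Myerson}, the expected payment at
quantile $q$ under rule $x$ is $\int_0^q v\,x'$. So the all-pay bid
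function of $x$ and the per-agent revenue of $y$ are
\[
b(q)=\int_0^q v(t)\,x'(t)\,dt,\qquad P_y=\int(1-q)\,y'(q)\,v(q)\,dq .
\]
In particular, $b(0)=0$ and $0\le b'\le x'$ almost everywhere.

\paragraph{Statistical methods.}
The sorted sample of bids is $b(U_1)\le\dots\le b(U_N)$, where
$U_1\le\dots\le U_N$ are the order statistics of $N$ independent uniform
quantiles. For $q\in(0,1)$, let $\qhat$ be the fraction of the $U_i$
that are at most $q$, and put $V=q(1-q)$. Then $N\qhat$ is binomial, and
$\qhat$ has mean $q$ and variance $V/N$. If $X$ is Bernoulli with mean
$q$, the inequality $e^w\le1+w+w^2$ for $|w|\le1$ gives
\begin{equation}\label{eq:psi}
\psi(t):=\log\E\,e^{t(X-q)}=\log(1-q+qe^t)-qt\le Vt^2
\qquad\text{for }|t|\le1 .
\end{equation}

\section{Inference and error bounds for all-pay auctions}\label{s:allpay}

We first derive two exact formulas for the error. One gives the
multi-unit bound and the other gives the general bound.

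\subsection{The inference equation}

\begin{definition}[\citealp{CHN14,CHN16}]
Let $Z(q)=(1-q)\,y'(q)/x'(q)$. The estimator of $P_y$ is
\[
\Phat_y=\sum_{i=1}^N
\Big[Z\Big(\frac{i-1}N\Big)-Z\Big(\frac iN\Big)\Big]\,b(U_i).
\]
\end{definition}

Observe that $0\le Z\le R$ and $Z(1)=0$.

\begin{lemma}\label{l:identity}
For every sample,
\[
\Phat_y-P_y=-\int Z'(q)\,\big[b(U_{\lceil Nq\rceil})-b(q)\big]\,dq
=\int\big[Z(\qhat)-Z(q)\big]\,b'(q)\,dq .
\]
\end{lemma}

\begin{proof}
Since $b(0)=Z(1)=0$, we have $P_y=\int Zb'=-\int Z'b$. The first formula
now follows from the definition of $\Phat_y$. For the second, put
$U_0=0$ and sum by parts:
\[
\Phat_y=\sum_{i=0}^{N-1}Z\Big(\frac iN\Big)\big[b(U_{i+1})-b(U_i)\big]
=\int Z(\qhat)\,b'(q)\,dq ,
\]
because $\qhat=i/N$ on $[U_i,U_{i+1})$ and $Z(\qhat)=0$ for $q\ge U_N$.
\end{proof}

\subsection{Error bound for multi-unit auctions}\label{s:multi}

\begin{theorem}\label{t:multi}
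If $y=x_k$, then for every position auction $x$ and every $N\ge1$,
\[
\Err\le\frac{8M\log\Phi}{\sqrt N}+\frac{n^2R}{N}.
\]
In particular, \eqref{eq:multi} holds for $N\ge n^3R^2/300$.
\end{theorem}

\begin{proof}
The beta variable $U=U_{\lceil Nq\rceil}$ has mean within $1/(N+1)$ of
$q$ and variance at most $1/(4N)$, so $\E(U-q)^2\le1/(2N)$. By Taylor's
theorem,
\[
\E|b(U)-b(q)|\le\E|x(U)-x(q)|\le\frac{x'(q)}{\sqrt{2N}}+\frac{n^2}{4N}.
\]
By the first formula of Lemma~\ref{l:identity}, it suffices to show that
\begin{equation}\label{eq:variation}
\int|Z'|\le3R\qquad\text{and}\qquad\int|Z'|\,x'\le10M\log\Phi .
\end{equation}

Let $r=y'/x'$, so that $|Z'|\le r+|r'|$. By \eqref{eq:slope}, $1/r$ is a
nonnegative combination of powers of $q/(1-q)$, and hence is convex in
$\log(q/(1-q))$. Thus $r$ has at most two monotone pieces, which gives
the first inequality.

For the second, let $H(t)=M/t$ for $t\ge1/\Phi$ and $H(t)=\sqrt{n/t}$
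for $t<1/\Phi$. Then $x'\le H(r)$. Indeed $x'=y'/r\le M/r$ always, and
$r<1/\Phi$ forces $y'<1$ by the definition of $\Phi$, so that
$x'\le\min\{n,1/r\}\le\sqrt{n/r}$. Substituting $t=r(q)$ on each
monotone piece,
\[
\int|Z'|\,x'\le\int y'+2\int_0^\Phi H(t)\,dt
=1+4\sqrt{n/\Phi}+4M\log\Phi .
\]
As $y'$ is a density on $[0,1]$, we have $M\ge1$. A density bounded by
$M$ has variance at least $1/(12M^2)$, and $\mathrm{Beta}(n-k,k)$ has
variance at most $1/(4n)$, so $n\le3M^2$. With $\Phi\ge e$ this proves
\eqref{eq:variation}. It also gives $n^2R/N\le32M/\sqrt N$ for
$N\ge n^3R^2/300$, and hence the last claim.
\end{proof}

\subsection{Error bound for arbitrary position auctions}\label{s:general}

\begin{theorem}\label{t:general}
For any two $n$-agent position auctions $x$ and $y$ and every $N\ge1$,
with $\ell=2+\log(LR/M)$,
\[
\Err\le \frac{M\,(14\ell+6\sqrt{n\ell})}{\sqrt N}
 +10LR\Big(\frac{1800}{N}+e^{-N/(450n)}\Big).
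\]
\end{theorem}

In view of Lemma~\ref{l:identity}, we need to know the cost of
evaluating $Z$ at a point $p$ instead of at $q$. The next lemma, which
is deterministic, bounds this cost.

\begin{lemma}\label{l:key}
For $q\in(0,1)$ and $p\in[0,1]$, let $V=q(1-q)$,
$\lambda=\min\{1,\sqrt{\ell/(2nV)}\}$, and $s=3|p-q|/(\lambda V)$. Then
\[
x'(q)\,|Z(p)-Z(q)|\le D(p,q):=M\big(e^{\ell\min\{1,s\}}-1\big).
\]
\end{lemma}

\begin{proof}
The left side is at most $LR=Me^{\ell-2}\le M(e^\ell-1)$, so we may
assume $s\le1$. Let $q_t=qe^t/(1-q+qe^t)$ be the point whose log-odds
exceed those of $q$ by $t$. Since $|p-q|\le V/3$, we have
$w(1-w)\ge2V/3$ for $w$ between $q$ and $p$. Hence $p=q_\delta$ with
\[
|\delta|=\Big|\int_q^p\frac{dw}{w(1-w)}\Big|
\le\frac{3|p-q|}{2V}=\frac{s\lambda}{2}.
\]

Write $Z=g/x'$ with $g(w)=(1-w)\,y'(w)$. By \eqref{eq:slope}, after
multiplying by a power of $w+(1-w)$, each $f\in\{g,x'\}$ has the form
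$f(w)=\sum_{j=0}^n c_jw^j(1-w)^{n-j}$ with $c_j\ge0$. Therefore
\[
K_f(t):=\log\frac{f(q_t)}{f(q)}+n\psi(t)
=\log\sum_{j=0}^n\frac{c_j\,q^j(1-q)^{n-j}}{f(q)}\,e^{(j-nq)t}
\]
is a cumulant generating function. It is convex and vanishes at $0$.
Convexity gives $K_f(\pm\delta)\le\frac s2\max_\pm K_f(\pm\lambda)$ and
$K_f(\delta)\ge-K_f(-\delta)$, so
\[
|K_f(\delta)|\le\frac s2\,\max_\pm K_f(\pm\lambda).
\]

Put $u=g(q)/M\in(0,1]$. We have $g\le M$, $x'\le L$, and
$x'(q)\ge Mu/R$. Also $n\psi(\pm\lambda)\le\ell/2$ by \eqref{eq:psi}.
Thus
\[
K_g(\pm\lambda)\le\log\frac1u+\frac\ell2,\qquad
K_{x'}(\pm\lambda)\le(\ell-2)+\log\frac1u+\frac\ell2 ,
\]
and consequently
\[
\Big|\log\frac{Z(p)}{Z(q)}\Big|=|K_g(\delta)-K_{x'}(\delta)|
\le s\Big(\ell-1+\log\frac1u\Big).
\]
Finally, $x'(q)Z(q)=Mu$. Using $u^{1-s}\le u+s$ (weighted AM--GM) and
then $u\le1$,
\[
\frac{x'(q)\,|Z(p)-Z(q)|}{M}\le u^{1-s}e^{s(\ell-1)}-u
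\le(1+s)\,e^{s(\ell-1)}-1\le e^{s\ell}-1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
By Lemmas~\ref{l:identity} and~\ref{l:key} and $0\le b'\le x'$, we have
$\Err\le\int\E\,D(\qhat,q)\,dq$. Fix $q$ and standardize $\qhat$ as
$\xi=(\qhat-q)\sqrt{N/V}$. Then
\[
D:=D(\qhat,q)=M\big(e^{\min\{\ell,\,z|\xi|\}}-1\big),\qquad
\text{where }\
z=\max\Big\{\frac{3\ell}{\sqrt{NV}},\ \sqrt{\frac{18n\ell}{N}}\Big\}.
\]
We claim that
\begin{equation}\label{eq:pointwise}
\E\,D\le\sqrt2\,Mz+10LR\,\big(e^{-\sqrt{NV}/15}+e^{-N/(450n)}\big).
\end{equation}
If $NV<1$, this holds because $D\le Me^\ell=e^2LR$. So let $NV\ge1$.
Then \eqref{eq:psi} gives $\E\,e^{t\xi}\le e^{t^2}$ for $|t|\le1$. Since
$e^{|w|}-1\le|w|+(e^w+e^{-w}-2)$ and $\E|\xi|\le1$,
\begin{equation}\label{eq:mgf}
\E\big[e^{t|\xi|}-1\big]\le t+2(e^{t^2}-1)\le\sqrt2\,t
\qquad\text{for }0\le t\le\tfrac15 .
\end{equation}
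If $z\le1/5$, taking $t=z$ proves \eqref{eq:pointwise}. If $z>1/5$,
bound the minimum by a weighted average:
$\min\{\ell,z|\xi|\}\le(1-\frac1{5z})\,\ell+|\xi|/5$. Taking $t=1/5$
gives
\[
\E\,D\le\Big(1+\frac{\sqrt2}5\Big)Me^{\ell}\,e^{-\ell/(5z)}
\le10LR\,e^{-\ell/(5z)}.
\]
According to which term attains the maximum in $z$, the quantity
$\ell/(5z)$ equals either $\sqrt{NV}/15$ or $zN/(90n)$, and the latter
exceeds $N/(450n)$. This proves \eqref{eq:pointwise}.

It remains to integrate over $q$. We have $\int V^{-1/2}\,dq=\pi$, and
$V\ge q/2$ for $q\le1/2$. Hence
\[
\sqrt2\int z\,dq\le\frac{14\ell+6\sqrt{n\ell}}{\sqrt N},\qquad
\int e^{-\sqrt{NV}/15}\,dq\le2\int_0^\infty e^{-\sqrt{Nq/450}}\,dq
=\frac{1800}N. \qedhere
\]
\end{proof}

The bound of CHN follows by comparing constants.

\begin{corollary}\label{c:main}
If $M\ge1$, then \eqref{eq:main} holds for every $N\ge1$ with
$C=18000+10Ne^{-N/(450n)}$. In particular $C=O(n)$ always, and
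$C\le22000$ for $N\ge900\,n\log n$.
\end{corollary}

\begin{proof}
For $n\ge3$ we have
$\ell\le(3+\log(n-1))\log\Phi\le3.4\log n\,\log\Phi$. Since
$\log n\le n/e$,
\[
14\ell+6\sqrt{n\ell}
\le\Big(\frac{14\cdot3.4}{\sqrt e}+6\sqrt{3.4}\Big)\sqrt{n\log n}\,\log\Phi
\le39.95\sqrt{n\log n}\,\log\Phi .
\]
For $n=2$ the slopes are constant, so $\ell=2$ and the left side is
$40<39.95\sqrt{2\log2}$. The bounds on $C$ follow from
$Ne^{-N/a}\le a/e$ for $a>0$, together with $e^{-N/(900n)}\le1/n$ for
$N\ge900\,n\log n$.
\end{proof}

Clipping $\Phat_y$ to $[0,M]$ never increases its error and caps that
error at $M$. So the clipped estimator satisfies \eqref{eq:main} with
$C=22000$ for all $n$ and $N$.

\section{Application to A/B testing}\label{s:ab}

Suppose that the auction house runs $x=(1-\eps)x_A+\eps x_B$ and wants
the revenue of $y=x_B$. Then $R\le1/\eps$, $L\le n$, and
$\Phi\le2n/\eps$, so the two theorems give the following.

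\begin{corollary}
If $M=\sup_q x_B'(q)\ge1$ and $N\ge900\,n\log n$, the revenue of B is
estimated with mean absolute error
\[
O\bigg(M\,\frac{\sqrt{n\log(n/\eps)}+\log(n/\eps)}{\sqrt N}
+\frac{n}{\eps N}\bigg).
\]
If B is a multi-unit auction, then for every $N$ the error is at most
$8M\log(2n/\eps)/\sqrt N+n^2/(\eps N)$.
\end{corollary}

The leading terms are logarithmic in $1/\eps$, as CHN found.
Example~\ref{e:multi} shows that at a fixed sample size some term linear
in $1/\eps$ is unavoidable for this estimator.

\appendix

\section{Inference and error bounds for first-price auctions}\label{s:fp}

With first-price payments, $x(q)\,b(q)=\int_0^q v\,x'$. Thus
$0\le b\le v$, and $b'=(v-b)\,x'/x$ satisfies $0\le b'\le x'/x$ and
$\int b'\le1$. Let $W(q)=-\int_q^1xZ'$, so that
$P_y=\int Z\,(xb)'=-\int W'b$. The estimator of CHN for this format is
$\Phat_y=-\int W'(q)\,b(U_{\lceil Nq\rceil})\,dq$.

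\begin{theorem}
For first-price bids and $M\ge1$, inequality \eqref{eq:main} holds with
$C=O(n)$ for all $N$, and with an absolute constant $C$ for
$N\ge900\,n\log n$. If $y=x_k$, then \eqref{eq:multi} holds for all $N$
that are large enough in terms of $x$ and $y$.
\end{theorem}

\begin{proof}
Summing by parts as in Lemma~\ref{l:identity} gives
$\Phat_y-P_y=\int[W(\qhat)-W(q)]\,b'(q)\,dq$, since the boundary terms
$W(0)\,b(0+)$ cancel. If $y=x_k$, Taylor's theorem, $|W'|\,b'\le|Z'|\,x'$
and \eqref{eq:variation} give
\[
\Err\le\frac{5M\log\Phi}{\sqrt N}+\frac{\sup|W''|}{8N},
\]
which proves the second claim.

For general $y$, integration by parts gives
\[
W(p)-W(q)=x(q)\,[Z(p)-Z(q)]+\int_q^p x'(t)\,[Z(p)-Z(t)]\,dt .
\]
For $t$ between $q$ and $p$ we have $D(p,t)\le D(p,q)$. This is clear if
$s\ge1$ at $q$. Otherwise, note that
$\lambda V=\min\{V,\sqrt{\ell V/(2n)}\}$ is $1$-Lipschitz in $q$. Moving
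$q$ to $t$ lowers the numerator of $|p-q|/(\lambda V)<1$ by $|t-q|$ and
the denominator by at most as much, so $s$ does not increase.
Lemma~\ref{l:key} now yields
\begin{equation}\label{eq:fp}
|\Phat_y-P_y|\le\int D(\qhat,q)\,dq+\int|\qhat-q|\,D(\qhat,q)\,b'(q)\,dq .
\end{equation}

The mean of the first integral was bounded in the proof of
Theorem~\ref{t:general}. The mean of the second is at most
$\sup_q\sqrt{V/N}\,\E[|\xi|D]$. For $NV\ge1$ we have
$\E\,e^{|\xi|}\le2e$, so for $0\le t\le1/5$,
\[
\E\big[|\xi|\,(e^{t|\xi|}-1)\big]\le t\,\E\big[\xi^2e^{|\xi|/5}\big]=O(t).
\]
Using this in place of \eqref{eq:mgf}, together with $\E|\xi|\le1$, the
same three cases bound $\E[|\xi|D]$ by an absolute constant times the
right side of \eqref{eq:pointwise}. Since
$\sqrt{NV}\,e^{-\sqrt{NV}/15}=O(1)$, the second integral has mean
\[
O\Big(\frac{M(\ell+\sqrt{n\ell})}{N}+\frac{LR}{N}+LR\,e^{-N/(450n)}\Big).
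\]
Once $N$ exceeds an absolute constant $N_0$, the first of these terms
fits in the gap between $39.95$ and $40$ in the proof of
Corollary~\ref{c:main}. The other two multiply $C$ by a constant. For
$N\le N_0$, \eqref{eq:fp} bounds the error by
$2e^2LR\le2e^2N_0\,LR/N$.
\end{proof}

\section{Necessity of the conditions}\label{s:examples}

These examples justify the four conditions listed in
Section~\ref{s:intro}. They are not used in the proofs above. All have
all-pay bids and uniform values, $v(q)=q$. The rule $y(q)=q$ comes from
the weights $w_k=(n-k)/(n-1)$.

\begin{example}[The logarithm needs a floor]
Let $n=2$ and $x(q)=y(q)=q$. Without the $e$ in $\Phi$ we would have
$\log\Phi=0$, and both \eqref{eq:main} and \eqref{eq:multi} would give
error $O(1/N)$. But $\Phat_y$ is then the sample mean of the bids, whose
error has order $1/\sqrt N$.
\end{example}

\begin{example}[The condition $M\ge1$]
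Suppose that $M<1$ were allowed and the empty supremum ignored. Scaling
$y$ down makes $\Phi=e$, while the error and $M$ scale linearly. So
\eqref{eq:main} would imply
$\limsup_N\sqrt N\,\Err\le40M\sqrt{n\log n}$ for every pair $x,y$.
Take $y(q)=q$ and $x=(1-\eps)x_1+\eps y$. By Lemma~\ref{l:identity},
Taylor's theorem, and the central limit theorem,
$\sqrt N(\Phat_y-P_y)$ tends to a centered normal variable with the
variance of $\int_U^1Z'b'$, where $U$ is uniform. As $\eps\to0$, $Z'b'$
converges boundedly to $-q-(n-2)(1-q)$. The limiting standard deviation
therefore has order $n$, a contradiction for large $n$.
\end{example}

\begin{example}[No absolute $C$ works for all $n$ and $N$]
Fix $N$, let $n\to\infty$, and put $\eps=n^{-2/3}$ and
$\varphi(t)=\eps+(1-\eps)\sin^2(\pi Nt)$. Take $y(q)=q$, and give $x$
the weights with $w_n=0$ and
$w_k-w_{k+1}=\varphi(\frac{n-1-k}{n-2})/(n-1)$. Then
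$x'(q)=\E\,\varphi(B/(n-2))$ for $B\sim\mathrm{Bin}(n-2,q)$. So $M=1$,
$L\le1$, and $R=\Phi=1/\eps$. From
$\sin^2(\pi Nt)\le\pi^2N^2(t-i/N)^2$ we get, for large $n$,
\[
x'(i/N)\le\eps+\frac{\pi^2N^2}{4(n-2)}\le2\eps\qquad(0\le i\le N).
\]
Hence $\E\Phat_y=\int\E[Z(\qhat)]\,b'\ge\frac1{2\eps}\int q(1-q)\,x'(q)\,dq$.
The last integral tends to $\int q(1-q)\sin^2(\pi Nq)\,dq>1/12$. So the
error is at least $1/(24\eps)-1$ for large $n$, while the right side of
\eqref{eq:main} is at most $o(1/\eps)+C/(N\eps)$. A constant $C$ that
does not depend on $n$ must therefore be at least $N/24$, and $N$ was
arbitrary.
\end{example}

\begin{example}[Inequality \eqref{eq:multi} needs large $N$]\label{e:multi}
Let $n=3$, $y=x_2$, and $x=(1-\eps)x_1+\eps x_2$ with $\eps\le1/3$. Then
$M=2$, $\Phi=Z(0)=1/\eps$, and $b(q)\ge q^3/3$. The summation by parts
in Lemma~\ref{l:identity} gives
$\Phat_y\ge Z(0)\,b(U_1)\ge U_1^3/(3\eps)$. For fixed $N$ and
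$\eps\to0$, the error grows like $1/\eps$, while the right side of
\eqref{eq:multi} grows like $\log(1/\eps)$.
\end{example}

\end{document}
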